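# Solution Portfolios That Are Optimal up to One Element

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Matroid Portfolio Optimization, the elements of a matroid have independent random weights. We must fix $k$ independent sets in advance so as to maximize the expected weight of the heaviest one. Drygala, Lattanzi, Maggiori, Stouras, Svensson and Vassilvitskii gave a constant-factor approximation for 0/1 weights.

We give a $(1/2-\varepsilon)$-approximation for arbitrary nonnegative weights. For large $k$, our algorithm loses only an $\varepsilon$ fraction of the optimum plus the expected weight of the heaviest element that the optimum uses. For 0/1 weights, its value is at least $(1-\varepsilon)\mathrm{OPT}-1$ for large $k$, and at least $(1-\varepsilon)\mathrm{OPT}-O_\varepsilon(1)$ for every $k$. Some additive loss is unavoidable: the problem is APX-hard for 0/1 weights, both for $k=3$ and for large $k$.

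## 1 Introduction

When an optimization problem is solved repeatedly on data from a known distribution, much of the work can be done beforehand. One prepares a short list of solutions, called a portfolio. Once the data arrive, one evaluates the list and takes its best member. A good list must balance the quality of its members against their diversity.

Drygala et al. [DLM+25] studied this question when the solutions are the independent sets of a matroid and each element independently has weight 0 or 1. Their main theorem is a polynomial-time constant-factor approximation. They did not optimize the constant, and their analysis gives about $1.6\cdot10^{-5}$. This leaves two questions. Is the restriction to 0/1 weights needed? And can one come arbitrarily close to the optimum?

### 1.1 Our contributions

We remove the restriction on the weights and raise the ratio to $1/2-\varepsilon$, for every matroid and every product distribution.

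For the second question, we show that the problem of [DLM+25] has an asymptotic polynomial-time approximation scheme, but no PTAS unless P = NP. For large $k$, the additive loss of the scheme is the weight of one element. This loss disappears if we may use $k^{1+\varepsilon}$ sets. The formal statements are Theorems 3.1 and 3.2.

We do not determine the best worst-case ratio. In particular, we reach $1-1/e-\varepsilon$ for constant $k$, but do not know whether this is possible for all $k$. The exponent of our running time grows very quickly with $1/\varepsilon$.

### 1.2 Related work

The closest work is [DLM+25], and we know of no later improvement of its guarantee. We borrow its idea of repeatedly removing a greedy base from the matroid. For distributions given by a list of scenarios, the problem has been studied as a segmentation problem [KPR04] and under the name $K$-adaptability [BP19, MMP22].

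In rank one, the problem asks for $k$ independent variables with the largest expected maximum. This case has approximation schemes [CHL+16, MNPR20, SS21]. Liu [Liu26] treats the sum of the largest values within a single feasible set. These objectives do not involve a maximum of overlapping sums. From this literature we take the representation of a weight as a maximum of independent two-point variables.

We also use several known techniques. Swap rounding, and its combination with enumeration to meet several linear targets, come from [CVZ09]. Section 4.2 follows the pattern of Shannon's rate-distortion theorem [CT06]. Its coupling resembles a localization scheme [CE22], and inequality (2) is a one-sided relative of entropic independence [AJK+22]. The counting in Lemma 5.5 is standard in contention resolution [CVZ11]. Our hardness gadget adapts a scheduling reduction from [LST90].

## 2 Problem statement and preliminaries

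### 2.1 Matroid Portfolio Optimization

We are given an integer $k$ and an independence oracle for a matroid $M=(E,\mathcal I)$, which we may assume has no loops. Its rank function is $r$ and its polytope is $P(M)$. The weights $W_e\ge0$ are independent, and each has an explicitly listed finite distribution. We write $w(S)=\sum_{e\in S}w_e$. The value of a family $\mathcal S$ of sets is
$$\mathrm{val}_W(\mathcal S)=\mathbf E\max_{S\in\mathcal S}W(S).$$

A *portfolio* is a family of independent sets, with repetitions allowed. Fix an optimal portfolio $\mathcal O=(O_1,\dots,O_k)$ of size $k$, and put
$$\mathrm{OPT}=\mathrm{val}_W(\mathcal O),\qquad U=\bigcup_jO_j,\qquad \mathrm{TOP}=\mathbf E\max_{e\in U}W_e .$$
If all weights lie in $[0,1]$, then $\mathrm{TOP}\le1$. Polynomial time means polynomial in $k$ and the input length.

### 2.2 Preliminaries

Logarithms and information quantities are in base $e$.

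**Lemma 2.1** (Swap rounding [CVZ09, Theorem 1.1]). *Given $x\in P(M)$, one can sample in polynomial time an independent set $S$ with marginals $x$ such that, for every $T\subseteq E$,*
$$\Pr[T\subseteq S]\le\prod_{e\in T}x_e,\qquad \Pr[T\cap S=\emptyset]\le\prod_{e\in T}(1-x_e).$$
*If $x$ is a convex combination of bases, then $S$ is a base.*

The next three statements are proved in Appendix A. We reserve the letter $L$ for independent weights in $[0,b]$, and write $\mu_e=\mathbf EL_e$.

**Lemma 2.2.** *Let $Z=\max_{S\in\mathcal S}L(S)$ for a fixed family $\mathcal S$. Then $\operatorname{Var}Z\le b\,\mathbf EZ$. For $m\ge\mathbf EZ$ and $s>0$,*
$$\Pr[Z\ge m+s]\le\exp\left(-\frac{s^2}{2b(m+s)}\right).$$

**Corollary 2.3.** *For all $b,C,\gamma>0$ there is $\sigma\in(0,1)$ such that the following hold for every $R>0$.*

1. *(Small mean.) Take a list of at most $e^{CR}$ sets that does not depend on $L$, and choose $D$ from it in any way, possibly depending on $L$. If $\mathbf E\mu(D)\le\sigma R$, then $\mathbf EL(D)\le\gamma R$.*
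2. *(Pruning.) If a family of value at most $CR$ is split into at most $e^{\sigma R}$ parts, then keeping only the best part loses at most $\gamma R$.*

**Lemma 2.4** (Truncation). *Let $K\ge2$ and $V>0$. Put $W'_e=\min(W_e,KV)$ and $\ell_e=\mathbf E[W_e-W'_e]$. If $\mathrm{val}_W(\mathcal S)\le V$, then $\ell(\bigcup\mathcal S)\le2V$ and*
$$0\le\mathrm{val}_{W'}(\mathcal S)+\ell\left(\textstyle\bigcup\mathcal S\right)-\mathrm{val}_W(\mathcal S)\le4V/K .$$

The value of a given family can be estimated with high probability to inverse-polynomial relative error (Appendix A). We suppress these errors and treat values as known.

If $V_0$ is the largest expected weight of an independent set, then $V_0\le\mathrm{OPT}\le kV_0$. We may therefore guess an upper bound on OPT within a factor of two. To *guess* means to try all possibilities and keep the best resulting portfolio.

## 3 Overview of our Techniques

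### 3.1 Natural approaches that fail

The index of the best of $k$ sets carries at most $\ln k$ nats of information about the weights. This suggests a convex relaxation. Choose for each element an indicator $\xi_e$ correlated with $W_e$, with marginals in $P(M)$ and $\sum_eI(W_e;\xi_e)\le\ln k$, and maximize $\sum_e\mathbf E[W_e\xi_e]$.

This relaxation has a constant gap even when OPT is large. Take the direct sum of $n$ parallel classes of $m$ elements, each element having weight 1 with probability $1/m$ and 0 otherwise. For large $k$, the choice $\xi_e=W_e$ is feasible and has value $n$. No portfolio exceeds $(1-(1-1/m)^m)n$.

Running Greedy over all independent sets avoids this gap but is too slow. Even in rank $O(\log k)$, there may be $|E|^{\Theta(\log k)}$ sets.

### 3.2 Main ideas

We scale the weights so that OPT is about $R=\ln k$. The portfolio size then becomes a budget of $R$ nats, to be divided among parts of the instance.

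**Bounded weights.** Elements whose mean exceeds a small constant have rank $O(R)$. We reduce them to $O(R)$ representatives, on which Greedy is affordable. For the remaining elements, we show that the relaxation can be rounded with almost no loss.

**Large weights.** For a large weight $u$, we can afford to waste $O(\log u)$ nats. This lets us use one fixed sampling rule, under which an element of the $d$-th greedy base costs about $\ln d$ nats. An exchange argument shows that no portfolio collects large weights much more cheaply.

**The lost element.** Together, these steps exceed the budget by a small fraction. We recover it by giving up the least profitable large weights. As in fractional knapsack, this costs a small fraction of the value plus one item.

**Theorem 3.1.** *For every $\varepsilon>0$ there are constants $k_0,C$ and a randomized polynomial-time algorithm with the following guarantees. For every matroid and all independent nonnegative weights, it returns $k$ independent sets whose expected value $\mathrm{ALG}$ satisfies:*

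*(a) $\mathrm{ALG}\ge(1/2-\varepsilon)\,\mathrm{OPT}$;*

*(b) $\mathrm{ALG}\ge(1-\varepsilon)\,\mathrm{OPT}-C\cdot\mathrm{TOP}$;*

*(c) $\mathrm{ALG}\ge(1-\varepsilon)\,\mathrm{OPT}-\mathrm{TOP}$ if $k\ge k_0$.*

*Moreover, for $k\ge k_0$, a variant returns at most $k^{1+\varepsilon}$ independent sets of expected value at least $(1-\varepsilon)\mathrm{OPT}$.*

**Theorem 3.2.** *There is an absolute constant $c_0>0$ such that approximating $\mathrm{OPT}$ within $1-c_0$ is NP-hard, even for transversal matroids and 0/1 weights. This holds for $k=3$. It also holds under the restriction $k\ge k_0$, for any constant $k_0$.*

Thus the last term in (b) and (c) cannot be removed unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Theorem 3.2 is proved in Appendix B.

## 4 Warm-up: An approximation scheme for bounded weights

In this section, the weights $L_e$ lie in $[0,b]$ for a constant $b\ge1$, and $\mu(I)\le R$ for all $I\in\mathcal I$. Let $f(\rho)$ be the largest value of a portfolio of at most $e^\rho$ sets. Inequality (6) of Appendix A, with $\lambda=1$, gives $f(\rho)\le b\rho+2R$.

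**Theorem 4.1.** *Fix $b$ and $\gamma>0$, and let $R$ be sufficiently large. For $0\le\rho\le2R$, one can compute at most $e^\rho$ independent sets of expected value at least $f(\rho)-\gamma R$. The running time is $e^{O(R)}$ times a polynomial in the input length.*

It suffices to lose a fixed multiple of $\gamma R$. We prove two special cases and then combine them.

### 4.1 Case 1: Low rank

**Lemma 4.2.** *For every constant $C$, Theorem 4.1 holds for matroids of rank at most $CR$.*

*Proof.* Fix a large integer $g$. Round each weight down to a multiple of $1/g$. Then round each probability $\Pr[L_e\ge i/g]$ down to a multiple of $1/g$. The new weight can be coupled below the old one, and its mean is smaller by at most $(b+1)/g$. By Corollary 2.3(1), applied to the differences, $f(\rho)$ falls by at most $\gamma R$.

We may therefore assume that there are only constantly many weight distributions, which we call *types*. Every support point of a type has probability at least $1/g$.

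*The algorithm.* Fix a large integer $m$. From the elements of each type, remove a maximal independent set $m^2$ times in succession. Call these sets *layers*, and let $F$ be their union over all types. Then $|F|=O(R)$.

Run Greedy over all independent subsets of $F$, for a large constant times $\lfloor e^\rho\rfloor$ steps. The value of a portfolio is monotone and submodular. By [NWF78], the result is within $\gamma R$ of the best portfolio of at most $e^\rho$ subsets of $F$. Prune it to the required size using Corollary 2.3(2). It remains to show that $F$ contains a good portfolio.

*Moving the optimum into $F$.* Split $F$ into $m$ blocks, each containing $m$ layers of every type. Some block $F_0$ contributes at most a $1/m$ fraction of the value of an optimal portfolio. Delete $F_0$ from that portfolio. Write the resulting sets as $C_j\cup D_j$, where $C_j\subseteq F\setminus F_0$ and $D_j\cap F=\emptyset$.

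Independently for each $j$, we replace $D_j$ one type at a time. Let $I$ be the current independent set, and let $D$ be the part of $D_j$ of the current type. Each of the $m$ layers of this type in $F_0$ spans $D$. Hence each contains $|D|$ elements that are independent in $M/(I\setminus D)$. These are $m$ disjoint bases of the truncation of $M/(I\setminus D)$ to rank $|D|$. Apply Lemma 2.1 to their average, and substitute the result for $D$.

We obtain an independent set $C_j\cup D'_j$. The set $D'_j\subseteq F_0$ has the same type counts as $D_j$, and $\Pr[T\subseteq D'_j]\le m^{-|T|}$ for every $T$. Thus, for $i\ne j$,
$$\mathbf E\,g^{|D'_i\cap D'_j|}\le\mathbf E\sum_{T\subseteq D'_i}\left(\frac{g-1}m\right)^{|T|}\le e^{gCR/m}.$$

*Second moment.* Put $a=\mathrm{val}_L((C_j\cup D_j)_j)-\gamma R$, and condition on the weights in $F\setminus F_0$. Let $q_j$ be the conditional probability that $L(C_j\cup D_j)\ge a$, and let $q=\sum_jq_j$.

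For every outcome of $D'_j$, the event $L(C_j\cup D'_j)\ge a$ also has probability $q_j$. Two such events occur together with probability at most $g^{|D'_i\cap D'_j|}q_iq_j$, because each outcome of the shared weights has probability at least $g^{-|D'_i\cap D'_j|}$. By the second moment inequality, at least one event occurs with probability at least
$$\frac{q}{1+q\,e^{gCR/m}}\ge\frac12e^{-gCR/m}\min(q,1).$$

The union bound and Chebyshev's inequality give $\mathbf E\min(q,1)\ge1/2$. So for some outcome of the sets $D'_j$, the new portfolio reaches $a$ with probability at least $\frac14e^{-gCR/m}$. If its value were below $a-\gamma R$, Lemma 2.2 would bound this probability by $e^{-\gamma^2R/(8b^2)}$. This is a contradiction for large $m$ and $R$. ∎

### 4.2 Case 2: Small means

**Lemma 4.3.** *There is $\eta=\eta(b,\gamma)>0$ such that Theorem 4.1 holds whenever all means are at most $\eta$.*

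*Proof.* Take $\sigma$ from Corollary 2.3 with $C=5b$. Then choose $\theta$ sufficiently small, and finally $\eta$ sufficiently small.

*The relaxation.* The variables are the probabilities $\Pr[\xi_e=1\mid L_e=w]$ for indicators $\xi_e$. Write $x_e=\mathbf E\xi_e$ and consider
$$\max\ \Psi=\sum_e\mathbf E[L_e\xi_e]\quad\text{s.t.}\quad x\in P(M),\quad\sum_eI(L_e;\xi_e)\le\rho,\quad\mathbf E[L_e\xi_e]\le\theta x_e\ \ \forall e.\tag{1}$$
This is a convex program, since mutual information is convex in the conditional law.

Let $S^*$ be the heaviest member of an optimal portfolio of at most $e^\rho$ sets, and take $\xi_e=\mathbb 1[e\in S^*]$. Since the weights are independent, $\sum_eI(L_e;\xi_e)\le I(L;S^*)\le\rho$. Let $F$ be the set of elements that violate the last constraint. Then $x(F)\le f(\rho)/\theta$, so $\mathbf E\mu(S^*\cap F)\le\eta f(\rho)/\theta$. By Corollary 2.3(1), setting $\xi_e=0$ on $F$ loses at most $\gamma R$.

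The ellipsoid method therefore finds a solution with $\Psi\ge f(\rho)-2\gamma R$ and total information at most $\rho+1$. Scaling the variables down if necessary, assume $\Psi\le4bR$. Put $v_e=\mathbf E[L_e\mid\xi_e=1]\le\theta$, with $v_e=0$ if $x_e=0$.

*The algorithm.* Let $Q$ be the distribution given by Lemma 2.1 for $x$, and put $N=e^{\rho+\sigma R/2}$. Draw $\lceil RN\rceil$ sets independently from $Q$, and prune them to at most $e^\rho$.

*A coupling.* For the analysis, draw $S\sim Q$ and write $X_e=\mathbb 1[e\in S]$. We generate the weights one at a time, in uniformly random order. Let $\mathcal F_i$ record the first $i$ elements and their weights, and let $q_e=\Pr[e\in S\mid\mathcal F_i]$.

For the next element $e$, consider the following auxiliary experiment. Draw $(L_e,\xi_e)$ as in the solution of (1). Then turn $\xi_e$ into a bit of mean $q_e$ using an independent coin:

- If $q_e\le x_e$, keep a 1 with probability $q_e/x_e$, and leave a 0 unchanged.
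- If $q_e>x_e$, turn a 0 into a 1 with probability $(q_e-x_e)/(1-x_e)$, and leave a 1 unchanged.

Generate the actual pair $(L_e,\xi_e)$ from this experiment, conditioned on the resulting bit being $X_e$.

Given $\mathcal F_i$ and $e$, the bit $X_e$ has mean $q_e$. Hence $(L_e,\xi_e,X_e)$ has exactly the law of the experiment. In particular, $L$ has the correct product law. By data processing, this step reveals at most $I(L_e;\xi_e)$ nats about $S$. The chain rule gives $I(S;\mathcal F_i)\le\rho+1$ for every $i$. Also,
$$\mathbf E[L_e\xi_eX_e\mid\mathcal F_i,e]=v_ex_e-v_e(x_e-q_e)^+ .$$

*The marginals move little.* Fix $\mathcal F_i$. Let $\Delta$ be the relative entropy of the conditional law of $S$ with respect to $Q$, and let $B=\{e:q_e<x_e\}$. For $\lambda>0$, expanding in the variables $1-X_e$ and applying Lemma 2.1 gives
$$\ln\mathbf E_Q\,e^{-\lambda v(S\cap B)}\le-\lambda\sum_{e\in B}v_ex_e+\lambda^2\theta\Psi/2 .$$
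The variational formula for relative entropy, with $\lambda=\theta^{-1/2}$, yields
$$\sum_ev_e(x_e-q_e)^+\le\sqrt\theta\,(\Delta+\Psi).\tag{2}$$

Put $n=|E|$ and $Z=\sum_eL_e\xi_eX_e\le L(S)$. At step $i+1$, the expectation of $v_e(x_e-q_e)^+$ is at most $\Psi/n$. By (2) and $\mathbf E\Delta\le\rho+1$, it is also at most $\sqrt\theta(\rho+1+\Psi)/(n-i)$. Summing the geometric means of these two bounds gives
$$\Psi-\mathbf EZ\le2\theta^{1/4}(\rho+1+\Psi).$$

Given $S$, the entire past and the next element $e$, the term $L_e\xi_eX_e$ has mean at most $v_eX_e$. So $Z$ is at most $v(S)$ plus a centered martingale of variance at most $b\Psi$. By Lemma 2.1, $v(S)$ has mean $\Psi$ and variance at most $b\Psi$. Hence $\mathbf E(Z-\Psi)^+\le2\sqrt{b\Psi}$, and
$$\mathbf E(\Psi-Z)^+\le2\theta^{1/4}(\rho+1+\Psi)+2\sqrt{b\Psi}.$$
Put $a=\Psi-\gamma R$. For small $\theta$ and large $R$, Markov's inequality gives $\Pr[L(S)<a]\le\sigma/12$.

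*From the coupling to a portfolio.* Let $\pi(L)=Q(\{S':L(S')\ge a\})$. Apply data processing to the event $L(S)\ge a$, for each fixed $L$. This gives
$$\rho+1\ge I(L;S)\ge\Pr[L(S)\ge a,\ \pi(L)<1/N]\cdot\ln N-\ln2 .$$
The probability here is thus at most $(\rho+2)/(\rho+\sigma R/2)\le1-\sigma/6$. It follows that $\Pr[\pi(L)\ge1/N]\ge\sigma/12$.

For each such $L$, all our samples miss $a$ with probability at most $e^{-R}$. So with probability at least $1-2e^{-R}$, the sampled portfolio reaches $a$ on a set of weight vectors of probability at least $\sigma/24$. By Lemma 2.2, its value is then at least $a-\gamma R$. Pruning loses at most another $\gamma R$. ∎

### 4.3 Combining the two cases

*Proof of Theorem 4.1.* Take $\eta_0$ from Lemma 4.3, and $\sigma$ from Corollary 2.3 with $C=5b$. We have
$$\int_0^\infty r(\{e:\mu_e>\eta\})\,d\eta=\max_{I\in\mathcal I}\mu(I)\le R.$$
Hence some $\eta=\eta_02^{-i}$ with $0\le i\le2/\sigma$ satisfies $\eta\,r(E_1)\le\sigma R$, where $E_1=\{e:\mu_e>\eta\}$. Lemma 4.2 applies to $E_1$, and Lemma 4.3 applies to $E_2=E\setminus E_1$. Let $f_1,f_2$ be the optimum functions of these two restrictions, and let $N=\lfloor e^\rho\rfloor$.

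We claim that for some power of two $m\le N$, the sizes $N_1=\lceil N/m\rceil$ and $N_2=\min(2m,N)$ satisfy
$$f_1(\ln N_1)+f_2(\ln N_2)\ge f(\rho)-3\gamma R.$$
Sort the $N$ sets of an optimal portfolio by decreasing realized weight in $E_1$. Let $a_m$ be the $m$-th of these weights. Let $Z_m$ be the largest weight in $E_2$ among the first $N_2$ sets. The heaviest set has weight at most $\max_m(a_m+Z_m)$, where $m$ ranges over powers of two.

The order does not depend on the weights in $E_2$. By Lemma 2.2, $Z_m\le f_2(\ln N_2)+\gamma R$ except with probability $e^{-\Omega(R)}$. Next, a uniform sample of $N_1$ sets contains one of the first $m$ with probability at least $1/2$. Applying Lemma 2.2 to the sample shows that $a_m\le f_1(\ln N_1)+\gamma R$ except with probability $e^{-\Omega(R)}$. There are $O(R)$ values of $m$, and the heaviest set reaches $f(\rho)-\gamma R$ with probability $1-o(1)$. This proves the claim.

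Guess $m$ and compute portfolios of sizes $N_1$ and $N_2$ for the two parts. For each pair of members $S_1,S_2$, extend $S_1$ greedily by elements of $S_2$. At most $r(E_1)$ elements are discarded, and their total mean is at most $\sigma R$. By Corollary 2.3(1), this loses at most $\gamma R$. Finally, prune the resulting $N_1N_2\le4N$ sets to $N$. ∎

## 5 Losing one element for all product distributions

We now prove Theorem 3.1(c) and the statement about $k^{1+\varepsilon}$ sets. Assume that $K=1/\varepsilon\ge2$ is an integer, and put $R=\ln k$ and $t=\lceil R\rceil$.

Given a constant $b\ge1$, we choose further constants in the following order. First, $\delta$ is sufficiently small in terms of $\varepsilon$ and $b$, with $1/\delta$ an integer. Next, $\gamma=\varepsilon\delta^3$. Then $b'$ is a sufficiently large integer, and finally $k_0$ is sufficiently large.

Scale the weights so that $R/2\le\mathrm{OPT}\le R$. We make three simplifications, none of which increases any weight. The symbols OPT and TOP keep their values from before these changes.

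**Assumption 1: all weights are at most $KR$.** Truncate the weights at $KR$. Apply Lemma 2.4, with $V=R$, to $\mathcal O$ and to the family of singletons of $U$. The term $\ell(U)$ cancels, so $\mathrm{val}(\mathcal O)-\mathbf E\max_{e\in U}W_e$ falls by at most $4\varepsilon R$.

**Assumption 2: every weight is at most $b$, or is an integer at least $b'$.** Iterating $b\mapsto b'$ from $b=1$ gives $K$ disjoint intervals $(b,b')$. The weights in one of them contribute at most $\varepsilon R$ to $\mathrm{val}(\mathcal O)$. Guess this interval and set these weights to zero. Rounding the larger weights down to integers loses at most $R/b'\le\varepsilon R$.

**Assumption 3: $W_e=\max(L_e,\max_uuA_{e,u})$, where all variables are independent.** Here $u$ ranges over the integers in $[b',KR]$. The variable $A_{e,u}$ is Bernoulli with mean $p_{e,u}=\Pr[W_e=u\mid W_e\le u]$, and $L_e$ has the law of $W_e$ given $W_e\le b$. A variable is zero if its conditioning event is null. The distribution functions agree by telescoping.

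For the modified weights, put $Z=\max_jW(O_j)$ and $Z_{\rm top}=\max_{e\in U}W_e$. Then
$$\mathbf E[Z-Z_{\rm top}]\ge\mathrm{OPT}-\mathrm{TOP}-6\varepsilon R.\tag{3}$$

We call $a=(e,u)$ an *atom* of *class* $u_a=u$, and treat it as a parallel copy of $e$. It is *active* if $A_{e,u}=1$, and $A$ denotes the set of active atoms. For a set $T$ of atoms, we write $u(T)=\sum_{a\in T}u_a$. The function $f$ refers to the weights $L$, which satisfy the hypotheses of Section 4.

### 5.1 Description of the algorithm

Fix a class $u$ and sort its atoms by decreasing probability. Repeatedly remove a greedy base of the remaining atoms, obtaining layers $B_1,B_2,\dots$. An atom $a\in B_i$ has *depth* $d_a=i$. Greedy bases have two standard properties.

- **(G1)** An atom $a$ of depth greater than $i$ is spanned by the atoms of $B_i$ with probability at least $p_a$.
- **(G2)** In an independent set of atoms of this class with depths at least $i$, the $s$-th largest probability is at most the $s$-th largest in $B_i$.

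Let $m_i$ be the total probability of $B_i$ without its first $t$ atoms. By (G2), the sequence $m_i$ is nonincreasing. Also $m_i\le R/u\le t$. Let $d^*_u$ be the least $d$ with $\sum_{i\le d}m_i\ge4t$, or the last depth if there is none. Then
$$\sum_{i\le d^*_u}m_i\le5t,\qquad m_i\le5t/i\quad\text{for }i\le d^*_u.\tag{4}$$

The atoms of depth at most $d^*_u$, over all classes $u$, form the *kernel*. The first $t+5tu^5$ atoms of each kernel layer are *heads*, and the others are *tails*. For a kernel atom $a$, define
$$z_a=u_a^{-8}d_a^{-1-\delta},\qquad c_a=\ln(1/z_a),\qquad x_a=1-(1-z_a)(1-p_a).$$
We call $c_a$ its *cost*. Let $\Lambda=\{0,\delta R,2\delta R,\dots,2R\}$. A triple in $\Lambda^3$ is *admissible* if its sum is at most $(1-3\delta)R$.

> **Algorithm 1.**
>
> 1. For each $\rho\in\Lambda$, build three families.
>    - $\mathcal L_\rho$ is the portfolio of Theorem 4.1 for the weights $L$.
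>    - $\mathcal H_\rho$ consists of all independent sets $H$ of heads with $c(H)\le\rho$ and $u(H)\le K^2R$.
>    - $\mathcal Y_\rho$ consists of $\lceil e^{\rho+\delta R}\rceil$ random sets, each containing every tail $a$ independently with probability $z_a$.
> 2. Give each head priority $2b$, each element $e$ priority $\mu_e$, and each tail $a$ priority $u_a^{-2}p_a/x_a$. Break ties in a fixed way.
> 3. For each admissible $(\rho_1,\rho_2,\rho_3)$ and each $(S,H,Y)\in\mathcal L_{\rho_1}\times\mathcal H_{\rho_2}\times\mathcal Y_{\rho_3}$, run the matroid greedy algorithm on $S\cup H\cup Y$ by decreasing priority. Add the underlying set of elements to the portfolio $\mathcal S$.

**Lemma 5.1.** *Algorithm 1 runs in polynomial time and returns at most $k$ sets. Every set $X$ of tails of class $u$ satisfies $x(X)\le2u^{-5}r(X)$.*

*Proof.* The sum of $z_a$ over all heads is at most $6t(1+1/\delta)\sum_{u\ge b'}u^{-3}\le\delta R$. Hence
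$$|\mathcal H_\rho|\le e^\rho\prod_{a\text{ a head}}(1+z_a)\le e^{\rho+\delta R}.$$
This family is closed under taking subsets, so it can be enumerated in polynomial time. Theorem 4.1 also takes polynomial time, since $e^{O(R)}=k^{O(1)}$. The output has at most $2|\Lambda|^3e^{(1-\delta)R}\le k$ sets.

A tail in layer $i$ has $p_a\le m_i/(5tu^5)$, and so $x_a\le m_i/(5tu^5)+u^{-8}i^{-1-\delta}$. By (4), these bounds sum to at most $2u^{-5}$ over the kernel layers. The set $X$ has at most $r(X)$ atoms in each layer. ∎

### 5.2 Moving the large weights into the kernel

**Lemma 5.2.** *Let $T_0$ be an independent set of atoms of positive probability, and condition on $T_0\subseteq A$. On an extended probability space, there are an independent set $T\subseteq A$ and a class-preserving bijection $a\mapsto a'$ from $T_0$ to $T$ such that*
$$d_{a'}\le\min(d_a,G_a),$$
*where the $G_a$ are independent geometric variables on $\{1,2,\dots\}$ with means $1/p_a$.*

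*Proof.* Start with $T=T_0$. Treat the classes one at a time, and within a class treat the layers in increasing order. At layer $i$, call an atom of $T_0$ in this class *waiting* if it has not been replaced and its depth exceeds $i$.

Set $B=B_i$ and scan the waiting atoms by decreasing probability. We maintain three invariants:

- The sets $T$ and $B$ are independent.
- The set $B\setminus T$ consists of atoms of $B_i$ whose activity has not been examined.
- Each unscanned waiting atom $a$ is spanned by the atoms of $B$ with probability at least $p_a$.

They hold initially by (G1). When $a$ is scanned, its circuit in $B+a$ contains an atom $h\ne a$ outside $\mathrm{span}(T-a)$, since $a\notin\mathrm{span}(T-a)$. This atom lies in $B\setminus T$, so it is unexamined, and $p_h\ge p_a$. Given the past, it is active with probability $p_h$, or with probability 1 if $h\in T_0$.

Examine $h$. Using an extra coin, declare success with probability exactly $p_a$, and only when $h$ is active. On success, replace $T$ by $T-a+h$. Otherwise replace $B$ by $B-h+a$. For every $p\le p_a$, the latter exchange preserves the span of the atoms of $B$ with probability at least $p$. So the invariants persist.

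Thus, until it is replaced, $a$ has one trial at each layer $i<d_a$. Each trial succeeds with probability $p_a$ given the past. Complete these trials to infinite independent sequences, and let $G_a$ be the time of the first success. ∎

Let $T_j$ consist of the active atom of largest class of each element of $O_j$ that has one. Then
$$u(T_j)\le W(O_j)\le L(O_j)+u(T_j).$$
Put $\mathcal J=\{j:u(T_j)\le K^2R\}$. For $j\in\mathcal J$ we have $|T_j|\le K^2R/b'\le t$.

The next lemma says that only a few sets of $\mathcal O$ can hold large weights that are expensive for our algorithm.

**Lemma 5.3.** *With probability $1-o(1)$ over $A$, there are independent sets $T'_j$ of active kernel atoms, for $j\in\mathcal J$, such that $T'_j$ has the same class counts as $T_j$ and*
$$\sum_{j\in\mathcal J}e^{c(T'_j)}\le e^{(1+8\delta)R}.$$

*Proof.* Put $\alpha=1-\delta$ and $\bar d_a=\min(d_a,d^*_{u_a})$. For an independent set $T_0\subseteq A$, let $\kappa(T_0)$ be the minimum of $\sum_{a\in T}\ln\bar d_a$ over independent sets $T\subseteq A$ with the class counts of $T_0$.

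*First moment.* Put $n_a=\min(\bar d_a,1/p_a)$. Lemma 5.2 and Jensen's inequality give
$$\mathbf E\left[\mathbb 1[T_0\subseteq A]\,e^{\alpha\kappa(T_0)}\right]\le\prod_{a\in T_0}p_an_a^\alpha .$$
Fix $j$, a class $u$ and a power of two $i\le d^*_u$. The atoms of $O_j$ of class $u$ with $i\le n_a<2i$ have depth at least $i$ and probability at most $1/i$. By (G2) and (4), their total probability is at most $t/i+m_i\le6t/i$. Therefore
$$\sum_{a\in O_j\times\{u\}}p_an_a^\alpha\le\sum_{i=1,2,4,\dots}(2i)^\alpha\,\frac{6t}i\le\frac{24t}\delta .$$
Summing over all possible values $T_0$ of $T_j$, and using $\prod(1+y)\le e^{\sum y}$, we get
$$\mathbf E\left[e^{\alpha\kappa(T_j)}\prod_{a\in T_j}u_a^{-2}\right]\le\exp\left(\frac{24t}\delta\sum_{u\ge b'}u^{-2}\right)\le e^{\delta R}.$$
For $j\in\mathcal J$ we have $\sum_{a\in T_j}\ln u_a\le K^2R\,(\ln b')/b'\le\delta R/8$. By Markov's inequality, with probability at least $1-e^{-\delta R}$,
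$$\sum_{j\in\mathcal J}e^{\alpha\kappa(T_j)}\le e^{(1+3\delta)R}.\tag{5}$$

*Removing deep atoms.* Suppose that class $u$ has atoms outside the kernel. Then $\sum_{i\le d^*_u}m_i\ge4t$. We claim that its active kernel atoms have rank greater than $t$, except with probability $e^{-t}$.

Go through the layers while building an independent set $I$ of active atoms. As long as $|I|\le t$, deleting at most $t$ atoms from $B_i$ makes its union with $I$ independent. The remaining atoms of $B_i$ have total probability at least $m_i$, and we add the active ones to $I$. This multiplies $e^{-|I|}$ by a factor of conditional mean at most $e^{-(1-1/e)m_i}$. At the end,
$$\Pr[|I|\le t]\le e^{t-4(1-1/e)t}\le e^{-t}.$$

There are at most $KR$ classes, so with probability $1-o(1)$ the claim holds for all of them. Take a set attaining $\kappa(T_j)$. It has at most $t$ atoms. Each of its atoms outside the kernel can therefore be exchanged, in turn, for an active kernel atom of the same class while preserving independence. The resulting set $T'_j$ satisfies $\sum_{a\in T'_j}\ln d_a\le\kappa(T_j)$.

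By (5), $\kappa(T_j)\le2R$. Hence
$$c(T'_j)\le(1+\delta)\kappa(T_j)+\delta R\le\alpha\kappa(T_j)+5\delta R,$$
and (5) completes the proof. ∎

### 5.3 Analysis

For $\rho\in\Lambda$, let $H(\rho)$ maximize $u(H)$ over the members of $\mathcal H_\rho$ contained in $A$. Let $T(\rho)$ maximize $u(T)$ over all sets $T$ of active tails with $c(T)\le\rho$ and $u(T)\le K^2R$. With fixed tie-breaking, $H(\rho)$ depends only on the heads and $T(\rho)$ only on the tails. Define
$$\Phi=\max_{(\rho_1,\rho_2,\rho_3)\text{ admissible}}\Big[f(\rho_1)+u(H(\rho_2))+u(T(\rho_3))\Big].$$
We show that $\Phi$ is large, and then that the algorithm nearly attains it.

**Lemma 5.4.** $\mathbf E\Phi\ge\mathbf E[Z-Z_{\rm top}]-6\varepsilon R$.

*Proof.* Fix $A$ for which Lemma 5.3 holds. Group the indices $j\in\mathcal J$ by the value $\rho\in\Lambda$ with $\rho\le c(T'_j)<\rho+\delta R$. A nonempty group has at most $e^{\rho'}$ members, where $\rho'=(1+8\delta)R-\rho\in\Lambda$. The weights $L$ are independent of $A$. By Lemma 2.2, with probability $1-o(1)$, every index in every group satisfies
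$$L(O_j)\le f(\rho')+\varepsilon R .$$

Suppose also that $Z\le K^2R$, and let $j$ attain $Z$. Then $j\in\mathcal J$ and $\rho'+c(T'_j)\le(1+9\delta)R$.

Delete atoms from $T'_j$ in increasing order of $u_a/c_a$, until at least a $15\delta$ fraction of the cost is gone. The deleted atoms other than the last have total weight at most $15\delta K^2R\le\varepsilon R$. The last has weight at most $Z_{\rm top}$, since its class occurs in $T_j$.

Obtain $\rho_1,\rho_2,\rho_3$ by rounding three numbers up to $\Lambda$: the number $(1-15\delta)\rho'$, the cost of the remaining heads, and the cost of the remaining tails. This triple is admissible, because
$$(1-15\delta)(1+9\delta)+3\delta\le1-3\delta .$$
Corollary 2.3(2) and the choice of $\delta$ give $f(\rho_1)\ge f(\rho')-\varepsilon R$. Thus $\Phi\ge Z-Z_{\rm top}-3\varepsilon R$.

Lemma 2.2, for weights bounded by $KR$, gives $\mathbf EZ^2\le2KR^2$. So $\Pr[Z>K^2R]\le2\varepsilon^3$, and the excluded events have total probability at most $3\varepsilon^3$. By Cauchy–Schwarz, they contribute at most $\sqrt6\,\varepsilon R$ to $\mathbf EZ$. Since $\Phi\ge0$, the lemma follows. ∎

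**Lemma 5.5.** $\mathbf E\left(\Phi-\max_{S\in\mathcal S}W(S)\right)^+=O(\varepsilon R)$.

*Proof.* There are $O(\delta^{-3})$ admissible triples, and $\gamma=\varepsilon\delta^3$. It therefore suffices to bound the expected shortfall by $O(\gamma R)$ for one fixed triple.

Let $S$ be the heaviest member of $\mathcal L_{\rho_1}$ under $L$, and put $H=H(\rho_2)$ and $T=T(\rho_3)$. The value of $\mathcal L_{\rho_1}$ never exceeds $f(\rho_1)$. So Theorem 4.1 and the variance bound give $\mathbf E(f(\rho_1)-L(S))^+\le2\gamma R$.

Extend $\mathcal Y_{\rho_3}$ to an infinite sequence of samples, and let $Y$ be the first one containing $T$. Each sample contains $T$ with probability at least $e^{-\rho_3}$. So $Y$ belongs to $\mathcal Y_{\rho_3}$ except with probability $\exp(-e^{\delta R})$, and this exception costs $o(R)$.

We can write $Y=T\cup Y_0$, where $Y_0$ is a sample with marginals $z$ that is independent of $(A,S)$. Let $Y^+\supseteq Y$ be the union of $Y_0$ with all active tails. It contains each tail $a$ independently with probability $x_a$, and it is independent of $(S,H)$.

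Call a member of $S\cup H\cup Y^+$ *blocked* if it is spanned by the members that precede it in the priority order. Anything that Algorithm 1 rejects from $S\cup H\cup Y$ is blocked. No head is blocked.

Let $N_\theta$ be the set of members of priority at least $\theta$. Using (4), the expected total priority is
$$\int_0^\infty\mathbf E|N_\theta|\,d\theta\le\frac{2bK^2R}{b'}+R+5t\sum_{u\ge b'}u^{-2}\le2R .$$
Let $n_{u,\theta}$ count the tails of class $u$ in $N_\theta$ that are spanned by the other members of $N_\theta$. The presence of a tail $a$ is independent of $N_\theta-a$. By Lemma 5.1,
$$\mathbf E\,n_{u,\theta}\le\sum_{a\text{ a tail of class }u}x_a\Pr[a\in\mathrm{span}(N_\theta)]\le2u^{-5}\,\mathbf E|N_\theta| .$$

*Loss from tails.* Integrating over $\theta$ shows that the blocked tails of class $u$ have expected total priority at most $4u^{-5}R$. Given $(S,H,Y^+)$, a tail $a\in Y^+$ is active with probability $p_a/x_a$, which is $u^2$ times its priority. The blocked active tails therefore have expected weight at most
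$$\sum_{u\ge b'}u^3\cdot4u^{-5}R\le\gamma R.$$

*Loss from $S$.* The number of blocked members of $N_\theta$ is $|N_\theta|-r(N_\theta)$. This is at most $|H\cap N_\theta|+\sum_un_{u,\theta}$, since deleting the heads and the counted tails leaves an independent set. Let $D$ be the rejected part of $S$, or $\emptyset$ if $Y\notin\mathcal Y_{\rho_3}$. Integrating again gives
$$\mathbf E\mu(D)\le\frac{2bK^2R}{b'}+4R\sum_{u\ge b'}u^{-5}.$$
The set $D$ comes from a list of at most $k+1$ sets that does not depend on $L$. For large $b'$, Corollary 2.3(1) gives $\mathbf EL(D)\le\gamma R$.

The accepted members correspond to distinct elements, so no weight is counted twice. The merged set thus has weight at least $L(S)+u(H)+u(T)$ minus these two losses. ∎

*Proof of Theorem 3.1(c) and of the variant.* Combine (3) with Lemmas 5.1, 5.4 and 5.5. Since $R\le2\,\mathrm{OPT}$, rescaling $\varepsilon$ gives (c).

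For the variant, call a triple admissible if its sum is at most $(1+11\delta)R$. No deletion is then needed in Lemma 5.4, so $\mathbf E\Phi\ge\mathbf EZ-6\varepsilon R$. Lemma 5.5 is unchanged.

By matroid union, find $k$ independent sets whose union maximizes the function $\ell$ from Assumption 1, and add them to $\mathcal S$. There are now at most $2|\Lambda|^3k^{1+13\delta}+k\le k^{1+\varepsilon}$ sets. If their value under the original weights exceeds $R$, it exceeds OPT. Otherwise, Lemma 2.4 shows that it falls short of OPT by at most $(\mathbf E\Phi-\mathrm{val}_W(\mathcal S))^++O(\varepsilon R)$, where $W$ denotes the modified weights. By Lemma 5.5 and Jensen's inequality, this has expectation $O(\varepsilon R)$. ∎

## 6 A $(1/2-\varepsilon)$-approximation for every $k$

It remains to approximate TOP and to handle constant $k$. Throughout this section, we scale so that $1/2\le\mathrm{OPT}\le1$.

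**Lemma 6.1.** *Fix $D$ and $\gamma\in(0,1)$. Given a matroid and nonnegative vectors $\lambda_1,\dots,\lambda_D$, one can generate in polynomial time a list of independent sets with the following property. For any fixed independent set $I^*$, with probability at least $1-\gamma$, some listed set $I$ satisfies $|\lambda_i(I)-\lambda_i(I^*)|\le\gamma\lambda_i(I^*)$ for all $i$.*

*Proof.* Guess numbers $y_i$ with $y_i/(1+\gamma/3)\le\lambda_i(I^*)\le y_i$. Fix a small constant $\beta$, and call $e$ *large* if $\lambda_i(e)>\beta y_i$ for some $i$. Guess the at most $D/\beta$ large elements of $I^*$.

Find a point of the matroid polytope that agrees with $I^*$ on all large elements and satisfies the guessed bounds. Round it by Lemma 2.1. The variance of $\lambda_i(I)$ is at most $\beta y_i^2$, so Chebyshev's inequality gives the claim. ∎

**Lemma 6.2.** *One can compute in polynomial time $k$ independent sets of expected value at least $\mathrm{TOP}-O(\varepsilon)$.*

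*Proof.* The unions of $k$ independent sets form a matroid. Testing independence in it, and finding the $k$ sets, take polynomial time [Edm65]. Put $\lambda_i(e)=-\ln\max(\Pr[W_e<i\varepsilon],\varepsilon^2)$. For any such union $I$, Lemma 2.4 with $V=1$ and $K=1/\varepsilon$ gives
$$\mathbf E\max_{e\in I}W_e=\ell(I)+\varepsilon\sum_{i=1}^{K^2}\left(1-e^{-\lambda_i(I)}\right)\pm O(\varepsilon).$$
Apply Lemma 6.1 to $\ell$ and the $\lambda_i$, with $I^*=U$ and $\gamma=\varepsilon^2$. ∎

**Lemma 6.3.** *For constant $k$ there is a polynomial-time $(1-1/e-O(\varepsilon))$-approximation.*

*Proof.* By the analysis of Greedy [NWF78], it suffices to find each next set with additive error $O(\beta)$, where $\beta=\varepsilon/k$. Apply Lemma 2.4 with $V=1$ and $K=1/\beta$.

The sets chosen so far divide $E$ into at most $2^{k-1}$ cells, according to membership. After adding a set $S$, the value under $W'$ is the expectation of a function of at most $2^k$ independent variables. These are $W'(S\cap C)$ for every cell $C$, and $W'(C\setminus S)$ for every cell contained in an earlier set. The function is 1-Lipschitz in each variable. Each variable is the weight of an independent set, so it has mean at most 1 and second moment at most $K+1$.

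For suitable constants $D$ and $\gamma$, two such variables are within Wasserstein-1 distance $\beta2^{-k}$ whenever their transforms $\mathbf Ee^{-sX}$ agree within $\gamma$ for $s=1,\dots,D$. Indeed, the moment bound lets us make any 1-Lipschitz test function constant beyond a fixed point. It then becomes a Lipschitz function of $e^{-X}\in[0,1]$. Up to an additive constant, such a function is uniformly approximated by a Bernstein polynomial of constant degree with bounded coefficients.

The quantity $\lambda_s(I)=-\ln\mathbf Ee^{-sW'(I)}$ is additive in $I$, and it is at most $s$ on independent sets. Matching $\lambda_s(S\cap C)$ to small additive error also matches $\lambda_s(C\setminus S)$. Apply Lemma 6.1, with sufficiently fine constant accuracy, to the restrictions of $\ell,\lambda_1,\dots,\lambda_D$ to the cells. Take $I^*$ to be the best next set. With probability at least $1-\beta$, the best listed set is within $O(\beta)$ of it. ∎

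*Proof of Theorem 3.1(a) and (b).* For $k\ge k_0$, return the better of the portfolios from Section 5 and Lemma 6.2. Their expected values sum to at least $(1-O(\varepsilon))\mathrm{OPT}$. This gives (a), and (b) follows from (c).

For $k<k_0$, Lemma 6.3 gives (a). For (b), also try the single independent set of largest expected weight $V_0$. With probability at least $1/2$, no weight in $U$ exceeds $2\,\mathrm{TOP}$. Considering the events that exactly one does gives
$$\sum_{e\in U}\mathbf E(W_e-2\,\mathrm{TOP})^+\le2\,\mathrm{TOP}.$$
After truncation at $2\,\mathrm{TOP}$, the weight of each $O_j$ has mean at most $V_0$ and variance at most $2V_0\,\mathrm{TOP}$. Hence
$$\mathrm{OPT}\le V_0+\sqrt{2kV_0\,\mathrm{TOP}}+2\,\mathrm{TOP}\le V_0+\varepsilon\,\mathrm{OPT}+(k_0/\varepsilon+2)\,\mathrm{TOP}.\qquad∎$$

## A Useful Lemmas

*Proof of Lemma 2.2 and Corollary 2.3.* Setting one weight to zero decreases $Z$ by at most $b$, and these decreases sum to at most $Z$. So $Z/b$ is self-bounding. By [BLM13, Corollary 3.7 and Theorem 6.12],
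$$\operatorname{Var}Z\le b\,\mathbf EZ,\qquad\ln\mathbf Ee^{\lambda Z/b}\le(e^\lambda-1)\,\mathbf EZ/b\quad(\lambda\ge0).$$
The tail bound is the usual Chernoff consequence.

Now let $Z_1,\dots,Z_N$ be variables of this form, with means $m_1,\dots,m_N$. Let $J$ be any random index. Summing over the indices gives $\mathbf E\exp((\lambda Z_J-(e^\lambda-1)m_J)/b)\le N$. By Jensen's inequality, for $\lambda>0$,
$$\mathbf EZ_J\le\frac{b\ln N+(e^\lambda-1)\,\mathbf Em_J}{\lambda}.\tag{6}$$
For part 1, let the $Z_i$ be the weights of the listed sets. Take $\lambda=2bC/\gamma$ and then $\sigma$ small. For part 2, let the $Z_i$ be the maxima over the parts, and take $\lambda=\sqrt\sigma$. The loss is at most $(b+C)\sqrt\sigma R$. ∎

*Proof of Lemma 2.4.* The left inequality follows by adding up the truncated amounts. Call $e\in\bigcup\mathcal S$ *huge* if $W_e>KV$. Some element is huge with probability at most $1/K$. By independence, $\sum_e\Pr[e\text{ is huge}]\le-\ln(1-1/K)\le2/K$.

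Let $\mathcal E_e$ be the event that $e$ is the only huge element. Then
$$V\ge\sum_e\mathbf E\left[\mathbb 1_{\mathcal E_e}(W_e-W'_e)\right]\ge(1-1/K)\,\ell\left(\textstyle\bigcup\mathcal S\right),$$
which gives $\ell(\bigcup\mathcal S)\le2V$. On $\mathcal E_e$ we have
$$\max_SW(S)-\max_SW'(S)\ge(W_e-W'_e)-\max_SW'(S-e).$$
The last maximum is independent of $W_e$ and has mean at most $V$. Summing over $e$ yields
$$\mathrm{val}_W(\mathcal S)-\mathrm{val}_{W'}(\mathcal S)\ge(1-1/K)\,\ell\left(\textstyle\bigcup\mathcal S\right)-2V/K\ge\ell\left(\textstyle\bigcup\mathcal S\right)-4V/K.\qquad∎$$

*Estimating values.* Let $F=\bigcup\mathcal S$. Choose $e\in F$ with probability proportional to $\mathbf EW_e$. Draw $W_e$ from its size-biased law, and the other weights from their own laws. The ratio $\max_SW(S)/W(F)$ then lies in $[1/|\mathcal S|,1]$ and has mean $\mathrm{val}_W(\mathcal S)/\mathbf EW(F)$. Polynomially many samples therefore suffice.

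## B Hardness results

We use the following result of Petrank [Pet94]. Consider instances of 3-dimensional matching with parts $X,Y,Z$ of size $q$, in which each point lies in at most three triples. For some $\beta>0$, it is NP-hard to distinguish instances with a perfect matching (YES) from those in which every matching has size at most $(1-\beta)q$ (NO). We may assume that each point lies in some triple. Let $m\le3q$ be the number of triples.

**The matroid.** We create *items* and *bins*. A set of items is independent if its members can be matched to distinct adjacent bins. Each item $e$ has a *demand* $t_e$. A *guard* of a bin is an item adjacent only to that bin.

- Each point of $Y\cup Z$ has one bin, with one guard of demand 3.
- Each $x\in X$ has $\deg(x)-1$ bins, each with two guards of demand 1.
- Each triple is an item of demand 2, adjacent to all bins of its three points.

There are $n=3m\le9q$ items and $m+q$ bins. The total demand is $4(m+q)$.

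Put $(s_1,s_2,s_3)=(2,1,1)$. Given independent sets $I_1,I_2,I_3$, define the *load* $h_e=\sum_{i:e\in I_i}s_i$, and let $\Delta=\sum_e|h_e-t_e|$. We always have $\sum_eh_e\le\sum_et_e$.

**Lemma B.1.** *In a YES instance, $\Delta=0$ is achievable. In a NO instance, $\Delta\ge\beta q/3$ for all independent sets $I_1,I_2,I_3$.*

*Proof.* Given a perfect matching, let $I_1$ contain the unmatched triples and the guards of $Y\cup Z$. Let $I_2$ contain the matched triples and the guards of $Z$. Let $I_3$ contain the matched triples and the guards of $Y$. Divide the two guards of each bin of $X$ between $I_2$ and $I_3$. These sets are independent and meet every demand exactly.

Conversely, fix a matching to bins for each $I_i$. Call a bin *spoiled* if one of its guards has the wrong load. Call a triple *bad* if it has the wrong load or uses a spoiled bin. There are at most $3\Delta$ bad triples.

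An unspoiled bin of $X$ can serve a triple only in $I_1$. An unspoiled bin of $Y\cup Z$ can serve a triple only once, and only in $I_2$ or $I_3$. Suppose that no triple through $x$ is bad. These triples cannot all lie in $I_1$, as $x$ has only $\deg(x)-1$ bins. One of them therefore lies in $I_2\cap I_3$ and uses up the bins of its other two points. Choosing one such triple for each such $x$ gives a matching of size at least $q-3\Delta$. ∎

*Proof of Theorem 3.2.* Let $\lambda$ be a sufficiently small constant.

*Three sets.* Add three *anchors* $a_1,a_2,a_3$, adjacent only to one new bin. Anchor $a_i$ has weight 1 with probability $1-2^{-s_i}$. Item $e$ has weight 1 with probability $p_e=\lambda2^{t_e}/(8n)$, so $\sum_ep_e\le\lambda$. Otherwise the weights are 0. Call an element active if its weight is 1.

A portfolio that misses an anchor has value at most $7/8+\lambda$. So consider a portfolio of the form $(I_i+a_i)_{i\le3}$. The anchors alone give value $15/16$.

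Suppose that $e$ is the only active item. It adds 1 exactly when it shares a set with an active anchor, or when it lies in some set and no anchor is active. This has probability $17/16-2^{-h_e}$ if $h_e>0$, and less than that if $h_e=0$. Outcomes with two or more active items affect the value by $O(\lambda^2)$.

For every integer $y$, we have $2^{-y}\ge1-\frac34y+\frac14|y|$. Since $\sum_eh_e\le\sum_et_e$,
$$\sum_ep_e2^{-h_e}=\frac\lambda{8n}\sum_e2^{t_e-h_e}\ge\frac\lambda8+\frac{\lambda\Delta}{32n},$$
with equality when $\Delta=0$. Put
$$V^*=\frac{15}{16}+\frac{17}{16}\sum_ep_e-\frac\lambda8\ge\frac{15}{16}.$$
By Lemma B.1, a YES instance has optimum at least $V^*-O(\lambda^2)$. A NO instance has optimum at most $V^*-\beta\lambda/864+O(\lambda^2)$. This is a constant gap.

*Many sets.* Take $N=\max(k_0,\lceil n^4/\lambda^2\rceil)$ and $k=3N$. Add $N$ *selectors*, adjacent only to one further bin, each active with probability $\lambda^2/N$. Let $P_0$ and $P_1=\Theta(\lambda^2)$ be the probabilities that no selector and exactly one selector is active, respectively. The other outcomes contribute $O(\lambda^4)$. Let $Z_\infty$ be the largest weight of an independent set without selectors.

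In a YES instance, use $O(n^4)$ sets to list all independent sets of size at most four without selectors. These attain $Z_\infty$ unless at least four items are active. Give all but $O(n^4)$ of the selectors their own copy of the three sets above. The value is at least
$$P_0\,\mathbf EZ_\infty+P_1(1+V^*)-O(\lambda^4).$$

In a NO instance, take any portfolio, and let $k_i$ be the number of its sets containing selector $i$. Let $\phi_i$ be its conditional value when $i$ is the only active selector.

- If these $k_i$ sets miss an anchor, then $\phi_i\le1+7/8+\lambda$. This covers $k_i\le2$.
- If $k_i=3$ and no anchor is missed, then one of these sets is a heaviest set unless two items are active. So $\phi_i\le1+V^*-\Omega(\lambda)$.
- In every case, $\phi_i\le1+15/16+\lambda$.

Together these give
$$\phi_i\le1+V^*-\Omega(\lambda)+(k_i-3)/100.$$
Since $\sum_ik_i\le3N$, the value is at most $P_0\,\mathbf EZ_\infty+P_1(1+V^*)-\Omega(\lambda^3)$. The optimum is at most 3, so the gap is again a constant factor, and it does not depend on $k_0$. ∎
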